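\documentclass[11pt,aps,prd,nofootinbib]{revtex4}
\usepackage{bm,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\newcommand*{\D}{{\rm d}}
\newcommand*{\cK}{{\cal K}}
\newcommand*{\cO}{{\cal O}}
\newcommand*{\cR}{{\cal R}}
\newcommand*{\sR}{\mathsf{R}}
\newcommand*{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Eikonal Quasinormal Modes of Rotating Black Holes\\ in Scalar-Tensor Effective Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the quasinormal frequencies of rotating black holes in the scalar-tensor effective field theory of Hirano, Kimura, and Yamaguchi at large multipole number $\ell$, for any subextremal spin and any scalar mass $\mu$.
The scalar and gravitational modes of Kerr are nearly degenerate in this limit.
We show that their splitting is the one produced by a squared mass $8\omega^2/\cK$, where $\cK$ is the Carter constant, and reduce the coupled perturbations to a three-component transport equation along photon orbits.
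Its solution gives the leading corrections to the oscillation frequencies and damping rates.
These are elementary functions for equatorial modes at any spin and for inclined modes at first order in spin.
The light and heavy scalar regimes meet at $M^2\mu^2\sim\ell$.
In this intermediate regime, rotation produces a sequence of resonances with scalar modes of lower multipole number, with exceptional points at couplings of order $\ell^{-2}$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec: intro}

The ringdown of a merger remnant can now be measured well enough to resolve several quasinormal modes (QNMs)~\cite{LVK,Berti}. Such remnants rotate, so comparing the data with an extension of general relativity (GR) requires the spectrum of a rotating black hole (BH).

Effective field theory (EFT) organizes these extensions by their field content. With the metric alone, the corrections are higher curvature operators~\cite{Endlich,Cardoso}. An additional scalar brings in the scalar Gauss--Bonnet (sGB) and dynamical Chern--Simons (dCS) interactions, which mix scalar and gravitational perturbations~\cite{Molina,BS16}. Hirano, Kimura, and Yamaguchi~\cite{HKY} recently collected the scalar-curvature operators through mass dimension eight and computed the fundamental $\ell=2$ frequencies of static BHs. They treated a massless scalar in the general theory and expanded in small or large scalar mass in dCS and sGB examples. They left two problems open: the spectrum of rotating BHs and the regime of intermediate mass.

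For the sGB and dCS operators, low multipoles of rotating BHs have been obtained numerically, for example in Refs.~\cite{Chung,BS24,Lui}. In particular, Lui and Chung~\cite{Lui} computed three modes for spins $a\leq0.9M$ and scalar masses $\mu\leq1/M$.

Analytic results are available at large $\ell$, in the eikonal limit. Static BHs with a coupled scalar were studied in Refs.~\cite{GS,SG,Bryant,Rout}, and Bryant {\it et al.}~\cite{Bryant} found that the eikonal and weak coupling limits do not commute. For arbitrary spin, Cano, David, and van der Velde~\cite{CDV} solved the quartic curvature theory in which both polarizations obey the same dispersion relation~\cite{CD,Bah}. We know of no eikonal calculation that includes both rotation and mixing with a propagating scalar. The difficulty is that scalar and gravitational waves follow the same photon orbits. Their mixing is therefore resonant, and its size depends on a frequency difference that geometric optics neglects.

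In this paper, we compute this difference and solve both problems left open in Ref.~\cite{HKY} at large $\ell$, keeping all of its scalar-curvature operators. The main result is Eq.~(\ref{eq: grav shift}), which gives the two gravitational-led frequency shifts for any subextremal spin, any scalar mass, and any fixed overtone number. Equation~(\ref{eq: scalar shift}) gives the scalar-led shift, and Eq.~(\ref{eq: resummed}) applies when the mixing is resonant. The derivation is a formal asymptotic expansion, as in the eikonal literature cited above. It does not replace the numerical values at $\ell=2$.

We introduce the theory and the eikonal modes of Kerr in Sec.~\ref{sec: basic} and derive the splitting of the GR frequencies in Sec.~\ref{sec: splitting}. Section~\ref{sec: perturbation} contains the transport equation and the frequency shifts. Light, intermediate, and heavy scalars are discussed in Sec.~\ref{sec: mass}. Section~\ref{sec: explicit} gives closed forms and compares them with earlier work, and Sec.~\ref{sec: summary} is a summary. The Appendices contain supporting calculations and the regime of validity.

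We set $c=\hbar=1$ and measure lengths in units of the geometrized BH mass, so that $M=1$. The scalar mass is $\mu$, and $m$ is the azimuthal number.

\section{Basic equations}\label{sec: basic}

\subsection{Scalar-curvature interactions around Kerr black holes}\label{sec: theory}

The Lagrangian of Ref.~\cite{HKY} is
\begin{align}
    \frac{\cal L}{M_{\rm Pl}^2}
    &= \frac12R-\frac12(\nabla\phi)^2-\frac12\mu^2\phi^2
    +\epsilon\left[J\phi+Q\phi^2+U\phi^3+Z(\nabla\phi)^2\right],\label{eq: Lagrangian}
\\
    J &= \frac{b_1{\cal C}_2+b_2\tilde{\cal C}_2}{\Lambda^2}+\frac{e_1{\cal C}_3+e_2\tilde{\cal C}_3}{\Lambda^4},\qquad
    U = \frac{d_1{\cal C}_2+d_2\tilde{\cal C}_2}{\Lambda^2},
\\
    Q &= \frac{c_1{\cal C}_2+c_2\tilde{\cal C}_2}{\Lambda^2}+\frac{f_1{\cal C}_3+f_2\tilde{\cal C}_3}{\Lambda^4},\qquad
    Z = \frac{f_3{\cal C}_2+f_4\tilde{\cal C}_2}{\Lambda^4},
\end{align}
where $\epsilon$ counts the interactions. We regard the Riemann tensor as an operator on two-forms, $(\sR F)_{\mu\nu}=R_{\mu\nu}{}^{\rho\sigma}F_{\rho\sigma}$, and denote the Hodge dual by $*$. The invariants are then ${\cal C}_p=\tr\sR^p$ and $\tilde{\cal C}_p=2\tr(*\sR^p)$, with the factor of two following the convention of Ref.~\cite{HKY}.

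The zeroth-order background is Kerr with $|a|<1$ and $\phi=0$. In Boyer--Lindquist coordinates we write
\begin{align}
    \Delta=r^2-2r+a^2,\quad \zeta=r-ia\cos\theta,\quad \bar\zeta=r+ia\cos\theta,\quad \Sigma=\zeta\bar\zeta.
\end{align}
The curvature splits into complex conjugate parts $\sR_\pm$, which act on two-forms with $*=\pm i$. Since Kerr is of type D,
\begin{align}
    \sR_+=\zeta^{-3}\left(6\,Y\otimes Y-2\,\mathsf{1}_+\right),\qquad
    \sR_+^2=2\zeta^{-3}\sR_++8\zeta^{-6}\,\mathsf{1}_+ .\label{eq: type D}
\end{align}
Here $\mathsf{1}_+$ projects onto $*=i$, and $Y$ is the principal two-form in that subspace, normalized by $Y_{\mu\nu}Y^{\mu\nu}=1$. The opposite orientation would exchange $\zeta$ and $\bar\zeta$, which is undone by $\theta\to\pi-\theta$. The interactions linear in $\phi$ involve two complex couplings,
\begin{align}
    J=2\re\left(B\tr\sR_+^2+E\tr\sR_+^3\right),\qquad
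    B:=\frac{b_1+2ib_2}{\Lambda^2},\quad E:=\frac{e_1+2ie_2}{\Lambda^4}.\label{eq: BE}
\end{align}

We work on the stationary branch that has a regular expansion in $\epsilon$~\cite{CR,HKY,Lui}. Its scalar obeys $(\Box-\mu^2)\bar\phi=-\epsilon J$ at first order. Near the photon orbits, $\bar\phi$ is therefore of order $\epsilon/(1+\mu^2)$, and the metric correction is of order $\epsilon^2/(1+\mu^2)$. Only these orders of magnitude will be needed.

\subsection{Photon orbits and eikonal modes}\label{sec: orbits}

Let $L=\ell+1/2$ and $N=n+1/2$, where $n$ is the overtone number. We take $L\to\infty$ at fixed $a$ and $n$, with $\re\omega>0$, either at fixed $0<|m|/L<1$ or with $|m|=\ell$.

A wave with phase $\Phi=-\omega t+m\varphi+\Phi_r(r)+\Phi_\theta(\theta)$ follows null geodesics with tangent $k=\nabla\Phi$. In Mino time $\tau$~\cite{Mino}, defined by $\D/\D\tau=\Sigma\,k\cdot\nabla$, they satisfy
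\begin{align}
    \left(\frac{\D r}{\D\tau}\right)^2&=\cR:=P^2-\Delta\cK,\qquad
    \left(\frac{\D\theta}{\D\tau}\right)^2=\cK-\frac{P_\theta^2}{\sin^2\theta},\qquad
    \frac{\D t}{\D\tau}=\frac{(r^2+a^2)P}{\Delta}+aP_\theta,\label{eq: geodesics}
\\
    P&=\omega(r^2+a^2)-am,\qquad P_\theta=m-a\omega\sin^2\theta,\qquad P+aP_\theta=\omega\Sigma.\label{eq: P}
\end{align}
The frequency $\omega=\cO(L)$ and the Carter constant $\cK=\cO(L^2)$ of an eikonal QNM are fixed by the Bohr--Sommerfeld conditions~\cite{SW,Yang,Dyatlov}
\begin{align}
    \oint k_\theta\,\D\theta=2\pi(L-|m|),\qquad \oint k_r\,\D r=2\pi N.\label{eq: BS}
\end{align}
The radial contour encircles the two roots of $\cR$ near the spherical photon orbit $r=r_0$, on which $\cR=\cR'=0$. To leading order, the radial condition states that
\begin{align}
    \cR=-2iN\gamma\Delta,\qquad \gamma^2:=\cR''/2,\label{eq: barrier}
\end{align}
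at the stationary point of $\cR$. The two contours form a complex torus, on which we define
\begin{align}
    \av{F}:=\frac{\oint\!\oint F\,\D\tau_r\,\D\tau_\theta}{\oint\!\oint\D\tau_r\,\D\tau_\theta},\qquad
    \D\tau_r=\frac{\D r}{\sqrt\cR},\quad \D\tau_\theta=\frac{\D\theta}{k_\theta},\qquad
    \Gamma:=\left\langle\frac{\D t}{\D\tau}\right\rangle.\label{eq: average}
\end{align}
At leading order, $\av F$ is the Mino time average over the real spherical orbit. We denote the polar frequency in Mino time by $\Upsilon$. The quantities $\Gamma$, $\Upsilon$, and $\gamma$ are all of order $L$.

The following property allows us to obtain damping rates as well. The perturbation equations derive from a real action, so their WKB reduction near the photon orbit is Hermitian. Each term of the resulting quantization condition is real when the barrier action $\cR/(2\gamma\Delta)+\cdots$ is real. Imaginary parts arise only when this action is set to $-iN$, as in Eq.~(\ref{eq: barrier}). A term of order $L^d$ depends on the radial action through its ratio to $L$, so its imaginary part is of order $L^{d-1}$. Terms of order $L^{d-1}$ affect the imaginary part only at order $L^{d-2}$. The leading term evaluated on the complex torus thus gives both the leading real part and the leading imaginary part.

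\section{Splitting of the scalar and gravitational frequencies in general relativity}\label{sec: splitting}

Equation~(\ref{eq: BS}) does not depend on the spin weight $s$ of the field. Dolan~\cite{Dolan} found the first $s$-dependent correction for equatorial modes. We need it for every inclination.

The radial and angular Teukolsky equations~\cite{Teukolsky} both have the form
\begin{align}
    (\Delta X')'+\left[\frac{(P-is\Delta'/2)^2}{\Delta}+2isP'-\cK\right]X=0,\qquad \Delta''=2,\label{eq: Teukolsky}
\end{align}
where a prime denotes $\D/\D z$ and $\cK={}_sA_{\ell m}+a^2\omega^2-2am\omega+s$. In the radial equation, $z=r$ and $X$ is $\Delta^{s/2}$ times the radial function. In the angular equation, $z=i\cos\theta$, and $\Delta$ and $P$ are replaced by $1+z^2$ and $P_\theta$. We introduce
\begin{align}
    \D y=\frac{\D z}{\sqrt\Delta},\qquad W=\frac{P}{\sqrt\Delta},\qquad u=\frac{\Delta'}{2\sqrt\Delta},\qquad p^2=W^2-\cK.
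\end{align}
The bracket in Eq.~(\ref{eq: Teukolsky}) becomes $p^2+2isW_y-s^2u^2$. Removing the first derivative adds an $\cO(1)$ potential that is independent of $s$, and the first higher WKB correction is also independent of $s$ at its leading order. Apart from these common terms, the action integral is
\begin{align}
    \oint\left[p+is\frac{W_y}{p}+\frac{s^2}{2}\left(\frac{W_y^2}{p^3}-\frac{u^2}{p}\right)\right]\D y+\cO(L^{-2}).\label{eq: action expansion}
\end{align}
The quantized values in Eq.~(\ref{eq: BS}) are the same for $s=0$ and $|s|=2$, since the angular function has $\ell-|m|$ nodes when $|m|\geq2$.

The term linear in $s$ is $is\oint\D\ln(W+p)$. It vanishes on the radial contour, where $|p|\ll|W|$. On the angular contour, $W+p=W\pm ik_\theta$ lies on a circle and meets the real axis only at the two turning points. Equatorial symmetry gives $W$ the same value at both, so the winding number is again zero.

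For the quadratic term, we use $u_y=1-u^2$ and $W_y=P'-uW$, which imply
\begin{align}
    \left(\frac Wp\right)_y=-\frac{\cK W_y}{p^3},\qquad
    \frac{WW_{yy}}{p}=\frac{PP''-\cK(1-u^2)}{p}-(up)_y.
\end{align}
Integrating by parts with the first identity and substituting the second gives
\begin{align}
    \oint\left(\frac{W_y^2}{p^3}-\frac{u^2}{p}\right)\D y=\oint\left(\frac{PP''}{\cK}-1\right)\frac{\D y}{p}.
\end{align}
The measure $\D y/p$ is Mino time. Keeping Eq.~(\ref{eq: action expansion}) fixed as $s$ is turned on therefore requires
\begin{align}
    \delta\cK&=2\left\langle\frac{(r^2+a^2)P}{\Delta}\right\rangle\delta\omega+s^2\left(\frac{2\omega\av P}{\cK}-1\right),
\\
    \delta\cK&=-2a\av{P_\theta}\,\delta\omega-s^2\left(\frac{2a\omega\av{P_\theta}}{\cK}+1\right),
\end{align}
for the radial and angular equations, respectively. Subtracting and using Eq.~(\ref{eq: P}), we find
\begin{align}
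    2\Gamma\,\delta\omega=-\frac{2s^2\omega^2}{\cK}\av\Sigma.\label{eq: spin shift}
\end{align}

A scalar mass instead adds $\mu^2\Sigma$ to the Hamilton--Jacobi equation $\Sigma k^2=0$ and gives $2\Gamma\delta\omega=\mu^2\av\Sigma$. The spin weight thus acts as a negative squared mass. For modes with the same $(\ell,m,n)$ and $\mu=\cO(1)$, the scalar frequency $\omega_{\rm s}$ and the gravitational frequency $\omega_{\rm g}$ of Kerr satisfy
\begin{align}
    2\Gamma(\omega_{\rm s}-\omega_{\rm g})=(\mu^2+\nu^2)\av\Sigma+\cO(L^{-1}),\qquad
    \nu^2:=\frac{8\omega^2}{\cK}.\label{eq: splitting}
\end{align}
On the real orbit, $\cR=\cR'=0$ gives $\nu^2=2(r_0-1)^2/[r_0^2\Delta(r_0)]$, which is strictly positive. For Schwarzschild, $\nu^2=8/27$. This is the difference $8/r^3$ between the Klein--Gordon and Regge--Wheeler potentials at $r=3$.

\section{Perturbations of rotating black holes with a massive scalar field}\label{sec: perturbation}

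\subsection{Transport equation}\label{sec: transport}

We expand the action to second order in the perturbations $\delta\phi$ and $h_{\mu\nu}$, counting each derivative of a perturbation as a factor of $L$. We assume that $\epsilon L^2$ is bounded.

In the scalar sector, rescaling $\delta\phi$ by $(1-2\epsilon Z)^{-1/2}$ restores the canonical kinetic term. The squared mass becomes $\mu^2+\epsilon v$ through first order, with
\begin{align}
    v=-2Q+2\mu^2Z-\Box Z.\label{eq: v}
\end{align}

The propagating part of the metric perturbation is
\begin{align}
    h_{\mu\nu}=2\left(\chi_+\xi_\mu\xi_\nu+\chi_-\bar\xi_\mu\bar\xi_\nu\right),
\end{align}
where $\xi$ is a complex null vector with $\xi\cdot k=0$, $\xi\cdot\bar\xi=1$, and $*(k\wedge\xi)=i\,k\wedge\xi$. The factor of two gives the helicity amplitudes $\chi_\pm$ the same kinetic normalization as $\delta\phi$. In geometric optics, $\xi$ is parallel transported~\cite{Isaacson}. The theorem of Walker and Penrose~\cite{WP} then states that $\zeta Y_{\mu\nu}k^\mu\xi^\nu$ is constant along each ray, and its squared modulus is $\cK/2$. We fix the phase of $\xi$ by
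\begin{align}
    \zeta\,Y_{\mu\nu}k^\mu\xi^\nu=\sqrt{\cK/2}.\label{eq: WP}
\end{align}
This condition is algebraic and determines $\xi$ up to a multiple of $k$. The polarization basis is therefore both parallel transported and single valued on the torus.

The mixing comes from $\epsilon\,\delta\phi\,\delta J$. For any tensor $\Pi$ with the symmetries of the Riemann tensor, $\Pi^{\mu\nu\rho\sigma}\delta R_{\mu\nu\rho\sigma}=2\Pi^{\mu\nu\rho\sigma}k_\mu k_\rho h_{\nu\sigma}+\cO(L)$. The leading term is invariant under $h_{\mu\nu}\to h_{\mu\nu}+k_{(\mu}V_{\nu)}$. Equations~(\ref{eq: type D}) and~(\ref{eq: WP}) give
\begin{align}
    \delta\tr\sR_+^2=48\zeta^{-3}(Y_{\mu\nu}k^\mu\xi^\nu)^2\chi_+=24\cK\zeta^{-5}\chi_+,\qquad
    \delta\tr\sR_+^3=3\zeta^{-3}\,\delta\tr\sR_+^2,
\end{align}
where $\mathsf 1_+$ drops out because $k\wedge\xi$ is null. Hence
\begin{align}
    \delta J=G\chi_++\bar G\chi_-+\cO(L),\qquad
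    G=24\cK\left(\frac{B}{\zeta^5}+\frac{3E}{\zeta^8}\right),\quad
    \bar G=24\cK\left(\frac{\bar B}{\bar\zeta^5}+\frac{3\bar E}{\bar\zeta^8}\right).\label{eq: G}
\end{align}
On the complex torus, $r$ and $\cK$ are not conjugated in $\bar G$.

The remaining terms in the quadratic action are subleading. Those that mix $\delta\phi$ with $h_{\mu\nu}$ through $\bar\phi$ have at most one derivative at first order in $\epsilon$. The nonpropagating metric components sourced by the scalar are of order $\epsilon\,\delta\phi$ and return an $\cO(\epsilon^2L^2)$ term to the scalar equation. The corrected background metric contributes at order $\epsilon^2L^2/(1+\mu^2)$. The only term that could compete with the iterated mixing is $\epsilon\bar\phi\,\delta^2J$, which has four derivatives. Its leading part consists of traces containing the product $\delta\sR\,\delta\sR'$ of the curvatures of two waves with momenta $\pm k$, possibly with a dual inserted. Both curvatures are built from $k\wedge\xi$ and $k\wedge\bar\xi$. These two-forms are eigenforms of $*$ and have vanishing inner products, so the product is zero. The remainder is of order $\epsilon^2L^3/(1+\mu^2)$, smaller by $1/L$ than the effect calculated below.

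We now write $(\delta\phi,\chi_+,\chi_-)={\cal A}\,e^{i\Phi}(\psi_0,\psi_+,\psi_-)$, where $\nabla\cdot({\cal A}^2k)=0$. The operator $\Sigma\Box$ acts on each $\psi$ as $2i\,\D/\D\tau+\cO(1)$. A frequency shift $\delta\omega$ adds $2\delta\omega\,\D t/\D\tau$, whose oscillating part is removed by a common phase.

The $\cO(1)$ terms just omitted are those of GR, and they do not connect $\psi_0$ with $\psi_\pm$. Because $\D/\D\tau=\cO(L)$ on nonconstant harmonics, their oscillating parts are removed by a transformation $1+\cO(L^{-1})$. Their averages can be read off from the Kerr spectrum. The average in the gravitational sector is a multiple of the identity, since the two polarizations of Kerr are isospectral~\cite{Nichols}. Its difference from the scalar average is given by Eq.~(\ref{eq: splitting}). Measuring the frequency from $\omega_{\rm g}$, we obtain
\begin{align}
    \left[2i\frac{\D}{\D\tau}+2\Gamma(\omega-\omega_{\rm g})\right]
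    \begin{pmatrix}\psi_0\\ \psi_+\\ \psi_-\end{pmatrix}
    =\Sigma\begin{pmatrix}
    \mu^2+\nu^2+\epsilon v&-\epsilon G&-\epsilon\bar G\\
    -\epsilon\bar G&0&0\\
    -\epsilon G&0&0
    \end{pmatrix}
    \begin{pmatrix}\psi_0\\ \psi_+\\ \psi_-\end{pmatrix}.\label{eq: transport}
\end{align}
The factor ${\cal A}e^{i\Phi}$ already satisfies Eq.~(\ref{eq: BS}), so the QNMs are the solutions that are single valued on the torus.

Equation~(\ref{eq: transport}) has the form familiar from axion-photon oscillations~\cite{RS}, with the tidal field in place of a magnetic field. The tidal mixing is also known from the principal symbol of sGB gravity~\cite{Reall}. For a gravitational-led mode, the scalar is driven with the null phase $\Phi$, and no restriction on $\mu$ is needed. For a scalar-led mode, this phase is appropriate when $\mu^2=\cO(L)$.

\subsection{Quasinormal frequencies}\label{sec: frequencies}

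We first solve Eq.~(\ref{eq: transport}) through second order in $\epsilon$. For functions of $r$ and $\theta$, define
\begin{align}
    {\cal D}:=(\mu^2+\nu^2)\Sigma-2i\frac{\D}{\D\tau},\qquad
    [F_1,F_2]:=\av{\Sigma F_1\,{\cal D}^{-1}(\Sigma F_2)}.\label{eq: bracket}
\end{align}
The bracket is symmetric. Indeed, transposing ${\cal D}$ reverses $\tau$, and this is undone by $(k_r,k_\theta)\to-(k_r,k_\theta)$, which leaves $r$ and $\theta$ unchanged.

On the gravitational-led branches, $\psi_\pm$ are constant at zeroth order, and the first row of Eq.~(\ref{eq: transport}) gives $\psi_0=\epsilon{\cal D}^{-1}[\Sigma(G\psi_++\bar G\psi_-)]$. Averaging the other two rows yields
\begin{align}
    2\Gamma(\omega-\omega_{\rm g})\begin{pmatrix}\psi_+\\ \psi_-\end{pmatrix}
    =-\epsilon^2\begin{pmatrix}S&\bar T\\ T&S\end{pmatrix}\begin{pmatrix}\psi_+\\ \psi_-\end{pmatrix},\qquad
    S=[\bar G,G],\quad T=[G,G],\quad \bar T=[\bar G,\bar G].
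\end{align}
The two frequencies are therefore
\begin{align}
    \omega^{\rm grav}_\pm=\omega_{\rm g}-\frac{\epsilon^2}{2\Gamma}\left(S\pm\sqrt{T\bar T}\right).\label{eq: grav shift}
\end{align}

On the scalar-led branch, the zeroth-order solution is $\psi_0=e^{-i\vartheta}$, where $\vartheta$ has zero average and
\begin{align}
    \frac{\D\vartheta}{\D\tau}=\frac12(\mu^2+\nu^2)(\Sigma-\av\Sigma).
\end{align}
With $\psi_\pm=e^{-i\vartheta}\hat\psi_\pm$, the last two rows become ${\cal D}^{\rm T}\hat\psi_+=-\epsilon\Sigma\bar G$ and ${\cal D}^{\rm T}\hat\psi_-=-\epsilon\Sigma G$. Multiplying the first row by $e^{i\vartheta}$ and averaging gives
\begin{align}
    \omega^{\rm scalar}=\omega_{\rm s}+\frac{\epsilon\av{\Sigma v}}{2\Gamma}+\frac{\epsilon^2S}{\Gamma}.\label{eq: scalar shift}
\end{align}
In both formulas, $\omega_{\rm g}$ and $\omega_{\rm s}$ are the exact Kerr frequencies, the latter including the scalar mass. The three second-order shifts sum to zero.

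The real parts follow from the spherical orbit alone. We place $\tau=0$ at an equatorial crossing with increasing $\cos\theta$ and define
\begin{align}
    I_{p,j}=\av{e^{i\vartheta-ij\Upsilon\tau}\Sigma\zeta^{-p}},\qquad
    g_j=24\cK(BI_{5,j}+3EI_{8,j}),\qquad
    D_j=(\mu^2+\nu^2)\av\Sigma+2j\Upsilon.\label{eq: harmonics}
\end{align}
The $I_{p,j}$ are real, because $\tau\to-\tau$ conjugates the integrand. A shift by half a period exchanges $\zeta$ and $\bar\zeta$, so the corresponding coefficients of $\Sigma\bar G$ are $(-1)^j\bar g_j$. Since $e^{-i\vartheta+ij\Upsilon\tau}$ is an eigenfunction of ${\cal D}$ with eigenvalue $D_j$,
\begin{align}
    S=\sum_{j=-\infty}^{\infty}\frac{|g_j|^2}{D_j},\qquad
    T=\sum_{j=-\infty}^{\infty}\frac{(-1)^jg_j^2}{D_j},\label{eq: sums}
\end{align}
and $\bar T$ is the complex conjugate of $T$. The factor $e^{ij\Upsilon\tau}$ raises the polar action by $j$, so the $j$th term describes exchange of the scalar mode $(\ell+j,m,n)$.

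These results hold when the $D_j$ with $j\neq0$ are at least of order $L$. The second-order shifts are then of order $\epsilon^2L^3/(1+\mu^2)$, and their imaginary parts are smaller by $1/L$. In each part, the neglected terms are suppressed by a further factor of $1/L$. For the imaginary parts of Eq.~(\ref{eq: grav shift}), this assumes that $T$ does not vanish on the real orbit.

The parity-odd couplings $c_2$, $f_2$, and $f_4$ drop out of $\av{\Sigma v}$. Reference~\cite{HKY} suggested that rotation might expose further couplings in the scalar-led spectrum. At first order this does not happen for any nondegenerate mode, whatever its $\ell$. Equatorial reflection is an isometry of Kerr that reverses all parity-odd couplings, so a nondegenerate frequency cannot be linear in them.

\section{Dependence of the spectrum on the scalar mass}\label{sec: mass}

When one denominator $D_j$ is of order unity, the expansion in $\epsilon$ fails already at $\epsilon L^2\sim1$. The interactions are then $\cO(1)$, while all other harmonics are separated by $\cO(L)$ and contribute only $\cO(L^{-1})$ to $2\Gamma(\omega-\omega_{\rm g})$. We can therefore project Eq.~(\ref{eq: transport}) onto the $j$th scalar harmonic and constant $\psi_\pm$. The scalar couples only to $g_j\psi_++(-1)^j\bar g_j\psi_-$, with strength $\sqrt2\,\epsilon|g_j|$. The three frequencies are
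\begin{align}
    \omega-\omega_{\rm g}=0,\qquad
    \omega-\omega_{\rm g}=\frac{D_j\pm\sqrt{D_j^2+8\epsilon^2|g_j|^2}}{4\Gamma},\label{eq: resummed}
\end{align}
up to $\cO(L^{-2})$. For $j\neq0$, the $\cO(1)$ part of $D_j$ must be included by setting $D_j=2\Gamma(\omega_{\rm s}^{\ell+j}-\omega_{\rm g}^{\ell})$.

\subsection{Light scalar field}\label{sec: light}

For $\mu^2\ll L$, the term $j=0$ dominates Eq.~(\ref{eq: sums}). One gravitational polarization is unshifted at leading order, for every spin and every choice of couplings. The other has
\begin{align}
    \omega^{\rm grav}_+-\omega_{\rm g}=-\frac{\epsilon^2\av{\Sigma G}\av{\Sigma\bar G}}{\Gamma\av\Sigma\,(\mu^2+8\omega^2/\cK)}.\label{eq: light}
\end{align}
The whole expansion in the scalar mass sums to a single pole, and the oscillation frequency is never raised. The shifted polarization is the even one for real $B$ and $E$ and the odd one for imaginary $B$ and $E$. In general, the two parities mix with angle $\arg g_0$.

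For $\mu=\cO(1)$, Eq.~(\ref{eq: resummed}) with $j=0$ extends this result to all orders in $\epsilon L^2$. Replacing $|g_0|^2$ by $\av{\Sigma G}\av{\Sigma\bar G}$ includes the damping rates. The shift changes from quadratic to linear in the coupling at $\epsilon|g_0|\sim D_0$.

\subsection{Intermediate masses and resonances}\label{sec: resonances}

For $\mu^2\sim L$, all harmonics in Eq.~(\ref{eq: sums}) contribute at the same order in $L$, and both polarizations shift. For each integer $q\geq1$, the real part of $D_{-q}$ passes through zero at
\begin{align}
    \mu_q^2=\frac{2q\Upsilon}{\av\Sigma}+\cO(1).\label{eq: resonant masses}
\end{align}
At this mass, the scalar mode $(\ell-q,m,n)$ has the same oscillation frequency as the gravitational mode $(\ell,m,n)$. Spherical symmetry forbids their mixing when $a=0$, and the scalar mode does not exist when $|m|=\ell$. The resonances are thus a property of inclined modes of rotating BHs.

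The imaginary part of $D_{-q}$ is of order unity. By the argument of Sec.~\ref{sec: orbits}, it is obtained by evaluating the leading term on the complex torus,
\begin{align}
    \delta_q:=\im D_{-q}=\im\left(\mu_q^2\av\Sigma-2q\Upsilon\right),
\end{align}
where $\mu_q^2$ is real. At weak coupling, Eq.~(\ref{eq: resummed}) gives the gravitational-led shift $-\epsilon^2|g_{-q}|^2/(\Gamma D_{-q})$. This is a resonance of width $\cO(1)$ in $\mu^2$, whose peak exceeds the neighboring shifts by a factor of order $L$.

If $\delta_q$ and $g_{-q}$ are nonzero, the discriminant in Eq.~(\ref{eq: resummed}) vanishes at the real parameter values
\begin{align}
    \re D_{-q}=0,\qquad \epsilon|g_{-q}|=\frac{|\delta_q|}{2\sqrt2}.\label{eq: EP}
\end{align}
The $2\times2$ block has a double eigenvalue there and nonzero off-diagonal entries, so it is a Jordan block. Equation~(\ref{eq: EP}) is therefore an exceptional point. The derivative of the discriminant with respect to $\re D_{-q}$ is imaginary, its derivative with respect to $\epsilon^2L^4$ is real, and neither vanishes. Corrections of order $1/L$ consequently move the point without removing it.

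Both conditions can be verified at small spin. For $a\to0$, we have $\Upsilon=L$ and $\av\Sigma=9[1+5iN/(3L)]$ from App.~\ref{sec: averages}, so that
\begin{align}
    \mu_q^2=\frac{2qL}{9},\qquad \delta_q=\frac{10qN}{3}.
\end{align}
Appendix~\ref{sec: small spin} shows that $I_{5,-q}$ and $I_{8,-q}$ begin at order $a^q$ with nonzero coefficients. Thus, for sGB and dCS couplings ($E=0$), an exceptional point exists for each fixed $q$ at sufficiently small nonzero spin and large $L$. With $\cos\iota=m/L$, the first one lies at
\begin{align}
    \mu^2\simeq\frac{2L}{9},\qquad \epsilon|B|\simeq\frac{9N}{4\sqrt2\,L^2|a|\sin\iota}.
\end{align}

Exceptional points and the associated resonant excitation are known for Kerr overtones and massive test fields~\cite{Motohashi,Cavalcante} and in coupled systems on static backgrounds~\cite{Takahashi,Jenks}. The points found here connect different multipoles of two different fields. They include the fundamental modes and occur at couplings that tend to zero as $L^{-2}$.

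\subsection{Heavy scalar field and the pure gravity EFT}\label{sec: heavy}

For $\mu^2\gg L$, we expand ${\cal D}^{-1}=(\mu^2\Sigma)^{-1}[1+\cO(L/\mu^2)]$. This is the regular expansion in the inverse mass used in Ref.~\cite{HKY}. Equation~(\ref{eq: grav shift}) becomes
\begin{align}
    \omega^{\rm grav}_\pm-\omega_{\rm g}
    =-\frac{\epsilon^2}{2\Gamma\mu^2}\left[\av{\Sigma G\bar G}\pm\sqrt{\av{\Sigma G^2}\av{\Sigma\bar G^2}}\right].\label{eq: heavy}
\end{align}
These are the eikonal shifts generated by the induced operator $\epsilon^2J^2/(2\mu^2)$. For $E=0$, the bracket is $576|B|^2\cK^2(\av{\Sigma^{-4}}\pm\av{\Sigma\zeta^{-10}})$. The phase of $\zeta$ varies along an inclined orbit, so both polarizations shift.

The pure gravity description requires only $\mu^2\gg L$, which is weaker than $\mu\gg\omega\sim L$. The reason is that the driven scalar carries a null momentum.

Finally, suppose that a second scalar of the same mass has couplings $(iB,iE)$. Its contribution doubles $S$ and cancels $T$ and $\bar T$, so the two gravitational branches coincide. The eikonal isospectrality of the quartic theory of Refs.~\cite{CD,CDV}, which is the heavy limit with $E=0$, therefore persists at finite scalar mass.

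\section{Equatorial modes and slowly rotating black holes}\label{sec: explicit}

\subsection{Frequencies in closed form}

For $m=\ell$, the photon orbit is circular. Its radius $\rho$ and the leading Kerr frequency $\omega_R(1-i\kappa)$ are given by
\begin{align}
    a=\frac{\sqrt\rho\,(3-\rho)}{2},\qquad
    \omega_R=\frac{2L}{\sqrt\rho\,(\rho+3)},\qquad
    \kappa=\frac{\sqrt3\,(\rho-1)N}{2\sqrt\rho\,L},\label{eq: equatorial}
\end{align}
with $1<\rho<4$. Negative $a$ describes the counterrotating modes. Evaluating Eq.~(\ref{eq: grav shift}) as in App.~\ref{sec: averages}, we obtain for any scalar mass
\begin{align}
    \omega^{\rm grav}_+-\omega_{\rm g}
    &=-\frac{576\,\epsilon^2\omega_R^3(\rho-1)}{\rho(\rho+3)(\mu^2\rho^3+8)}
    \left|B+\frac{3E}{\rho^3}\right|^2(1+i\kappa{\cal X}),\label{eq: closed form}
\\
    {\cal X}&=\frac{5\rho^2-8\rho-15}{6\rho}
    +\frac{\rho+3}{\rho}\left[\frac{5\rho-9}{2}\re w-\frac{\mu^2\rho^3}{\mu^2\rho^3+8}
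    +\frac{\rho-1}{12}(5+3\re w)^2\eta\right],\label{eq: X}
\end{align}
where
\begin{align}
    w=\frac{3E}{B\rho^3+3E},\qquad \eta=\frac{\mu^4\rho^2}{\mu^4\rho^2+12\omega_R^2}.\label{eq: w eta}
\end{align}
The other branch follows by replacing $1+i\kappa{\cal X}$ with $3i\kappa\eta(\rho+3)(\rho-1)(\im w)^2/(4\rho)$. The damping correction has two crossovers, one at $\mu^2\sim8/\rho^3$ and one at $\mu^2\sim\omega_R$.

The second-order scalar-led shift is minus the sum of these two shifts. At first order, Eq.~(\ref{eq: scalar shift}) gives
\begin{align}
    \re(\omega^{\rm scalar}-\omega_{\rm s})
    =-\frac{48\epsilon(\rho-1)}{\omega_R\,\rho^9(\rho+3)}
    \left[\frac{c_1\rho^3}{\Lambda^2}+\frac{2f_1+f_3(15\rho-36-\mu^2\rho^3)}{\Lambda^4}\right].
\end{align}

The same formulas describe inclined modes through first order in spin. At this order, $\cK=L^2-2am\omega$, and $\cR$ equals its equatorial form with $a$ replaced by $am/L$. The polar harmonics $j\neq0$ first contribute at order $a^2$. It therefore suffices to set
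\begin{align}
    \rho=3-\frac{2am}{\sqrt3\,L}.\label{eq: slow rotation}
\end{align}
For $\mu=E=0$, the real shift is its static value times $1+2am/(\sqrt3L)$.

For $\mu=E=0$ and arbitrary spin, the real part of Eq.~(\ref{eq: closed form}) is proportional to $(\rho-1)\rho^{-5/2}(\rho+3)^{-4}$. Its magnitude peaks at $\rho=15/11$, or $a\simeq0.955$, at about $4.7$ times the static value. The damping correction changes sign at $\rho=(4+\sqrt{91})/5$, or $a\simeq0.24$. The interaction shortens the lifetime of the mode below this spin and lengthens it above.

\subsection{Comparison with earlier results}\label{sec: comparison}

At $a=0$, the couplings $\sqrt2\re G$ and $\sqrt2\im G$ agree, up to the signs of the master variables, with the large-$\ell$ limits of the mixing potentials $V^{\rm s+}_{\rm 1st}$ and $V^{\rm s-}_{\rm 1st}$ of Ref.~\cite{HKY}. Equation~(\ref{eq: v}) at $\mu=0$ reproduces its $V^{\rm s}_{\rm 1st}$.

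For $a=\mu=E=0$, the real part of Eq.~(\ref{eq: resummed}) is
\begin{align}
    \re(\omega-\omega_{\rm g})=\frac{2}{9\sqrt3\,L}\left[1\pm\sqrt{1+\frac89\epsilon^2|B|^2L^4}\right].
\end{align}
In the notation of Bryant {\it et al.}~\cite{Bryant}, $\epsilon B=\alpha f_0'/\sqrt2$. The fractional shifts are $\pm4\alpha f_0'/9$ for strong mixing and $\pm4\alpha^2f_0'^2L^2/27$ for weak mixing. These match their Eqs.~(4.32) and~(4.34), so their two orderings of limits are the two ends of one formula. For weak mixing, we find that the damping rate of the gravitational-led mode increases by the fraction $4\alpha^2f_0'^2L^2/81$. Their Eq.~(4.37) has a coefficient of magnitude $44/729$ instead. Appendix~\ref{sec: static check} confirms our value from the static master equations.

For a heavy scalar with $E=0$, set $\alpha=\epsilon^2|B|^2/\mu^2$. Equations~(\ref{eq: closed form}) and~(\ref{eq: X}) reduce to
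\begin{align}
    \re(\omega^{\rm grav}_+-\omega_{\rm g})=-\frac{4608\,\alpha L^3(\rho-1)}{\rho^{11/2}(\rho+3)^4},\qquad
    {\cal X}=\frac{35\rho^2+22\rho-141}{12\rho}.
\end{align}
The real part is Eq.~(3.22) of Ref.~\cite{CDV} for every spin. The damping rate matches Eq.~(3.41) there, apart from one constant.\footnote{The copy of Ref.~\cite{CDV} available to us has $-144$ in place of $-141$. At $\rho=3$, its Eq.~(3.40) is the barrier formula used in App.~\ref{sec: static check}, which gives ${\cal X}=20/3$ and hence $-141$.}

Table~\ref{tab: comparison} extrapolates our formulas to the $\ell=2$ modes of Ref.~\cite{HKY}. All signs agree, and the real parts agree within a factor of two. The expansion is not quantitatively reliable at such a low multipole.

\begin{table}[htbp]
\caption{Second-order coefficients of $2M\delta\omega$ for $a=0$, $\ell=2$, and $n=0$. The factor $\epsilon^2(2M\Lambda)^{-4}$ is omitted, together with $(2M\mu)^{-2}$ in the last two rows.}
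\label{tab: comparison}
\begin{ruledtabular}
\begin{tabular}{lccc}
Branch & Coupling & Eikonal formula & Ref.~\cite{HKY}\\
\hline
Gravitational-led, massless & $b_1^2$ & $-28.5-1.9i$ & $-14.4-4.8i$\\
Gravitational-led, massless & $b_2^2$ & $-114-7.6i$ & $-63.0-32.2i$\\
Scalar-led, massless & $b_1^2$ & $28.5+1.9i$ & $45.2+4.2i$\\
Scalar-led, massless & $b_2^2$ & $114+7.6i$ & $148+20.3i$\\
Even gravitational, heavy & $b_1^2$ & $-33.8-45.1i$ & $-21.3-31.3i$\\
Odd gravitational, heavy & $b_2^2$ & $-135-180i$ & $-102-180i$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The spin dependence can be compared with the even-parity modes with $\ell=3$, $|m|=2$, and $a=0.6$ tabulated for dilatonic sGB gravity in Ref.~\cite{BS24}. At weak coupling, the real shift of the corotating mode is about $2.5$ times that of the counterrotating mode. Our result at first order in spin gives $2.3$. The tabulated corotating mode becomes longer lived and the counterrotating mode shorter lived, as Eqs.~(\ref{eq: X}) and~(\ref{eq: slow rotation}) predict.

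\section{Summary}\label{sec: summary}

We obtained the eikonal QNM spectrum of rotating BHs in the scalar-tensor EFT of Ref.~\cite{HKY} without expanding in the spin or the scalar mass. In Sec.~\ref{sec: splitting}, we showed that the spin weight shifts a Kerr frequency as a squared mass $-2s^2\omega^2/\cK$ would. In Sec.~\ref{sec: perturbation}, we combined this splitting with the mixing along photon orbits and derived the leading corrections to the frequencies and damping rates of all three branches.

In Sec.~\ref{sec: mass}, we followed the spectrum from light to heavy scalars. A light scalar shifts one gravitational polarization, and the result can be summed to all orders in $\epsilon\ell^2$. At $M^2\mu^2\sim\ell$, rotation produces resonances between different multipoles, with exceptional points at weak coupling. Heavier scalars are described by the pure gravity EFT. Section~\ref{sec: explicit} gave closed forms that connect the known static massless and rotating quartic curvature results.

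Quantitative predictions for the multipoles observed in ringdown require higher orders in $1/\ell$ or a numerical calculation. In particular, we have not determined whether the exceptional points persist down to $\ell=2$ or $3$.

\appendix

\section{Averages for equatorial modes}\label{sec: averages}

For $m=\ell$, the polar action is of order unity. Setting it to zero changes the real and imaginary parts of the shifts only at relative order $1/L$, by the argument of Sec.~\ref{sec: orbits}. We then have $\sqrt\cK=m-a\omega$ and
\begin{align}
    \cR=\omega^2r^4-(m^2-a^2\omega^2)r^2+2\cK r,\qquad
    \frac{\D t}{\D\tau}=\frac H\Delta,\quad H:=\frac12\partial_\omega\cR=\omega r^4+a^2\omega r^2-2a\sqrt\cK\,r.
\end{align}
On the real orbit, $\cR=\omega^2r(r-\rho)^2(r+2\rho)$. This gives $a$ and $\omega_R$ in Eq.~(\ref{eq: equatorial}) and the following values at $r=\rho$:
\begin{align}
    \cK&=\omega^2\rho^3,\qquad \nu^2=\frac8{\rho^3},\qquad \Delta=\frac{\rho(\rho-1)^2}{4},\qquad
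    \gamma^2=3\omega^2\rho^2,\qquad \cR'''=24\omega^2\rho,
\notag\\
    H&=\frac{\omega\rho^3}{4}(\rho+3)(\rho-1),\qquad H'=\frac{\omega\rho^2}{2}(\rho+1)(\rho+3),
\notag\\
    H''&=\frac{\omega\rho}{2}(\rho^2+18\rho+9),\qquad
    \partial_\omega H=\frac{\rho^2}{4}(\rho+3)(\rho^2-3\rho+6).
\end{align}
Substituting $\omega=\omega_R(1-i\kappa)$ into Eq.~(\ref{eq: barrier}) gives $\kappa=N\gamma\Delta/(\omega_RH)$, which is the value in Eq.~(\ref{eq: equatorial}). We work to first order in $\kappa$.

The stationary point of $\cR$ moves by $i\kappa\omega H'/\gamma^2=i\kappa(\rho+1)(\rho+3)/6$. The displacement $\delta r$ from this point satisfies $\av{\delta r^2}=iN\Delta/\gamma$. Averaging $\D^2r/\D\tau^2=\cR'/2$ gives $\av{\delta r}=-\cR'''\av{\delta r^2}/(4\gamma^2)$. Therefore,
\begin{align}
    \av{\delta r^2}&=\frac{i\kappa}{12}\rho(\rho+3)(\rho-1),\qquad \av r=\rho+\frac{i\kappa}{3}(\rho+3),
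\\
    \av{r^p}&=\rho^p(1+i\kappa C_p),\qquad C_p=\frac{p(\rho+3)[8+(p-1)(\rho-1)]}{24\rho}.\label{eq: Cp}
\end{align}
To average $H/\Delta$, we use $(H/\Delta)'=2\omega\rho(\rho^2-9)/(\rho-1)^2$ and $(H/\Delta)''=2\omega(\rho^3-3\rho^2-21\rho+135)/(\rho-1)^3$, together with $\partial_\omega H$. The quantities on the complex torus are
\begin{align}
    \Gamma&=\frac{\omega_R\rho^2(\rho+3)}{\rho-1}\left[1+i\kappa\frac{(\rho-3)^2}{12\rho}\right],
\notag\\
    \cK&=\omega_R^2\rho^3\left[1+i\kappa\frac{3-\rho}{\rho}\right],\qquad
    \nu^2=\frac{8}{\rho^3}\left[1-i\kappa\frac{\rho+3}{\rho}\right].\label{eq: complex constants}
\end{align}

To evaluate the bracket in Eq.~(\ref{eq: bracket}), write $F=\av{\Sigma F}/\av\Sigma+\delta F$. Since ${\cal D}^{-1}\Sigma=(\mu^2+\nu^2)^{-1}$ and $\av{\Sigma\,\delta F}=0$, there are no cross terms. At leading order, $\delta F=F'\delta r$ and $\D^2\delta r/\D\tau^2=\gamma^2\delta r$. It follows that ${\cal D}^{-1}\delta r=(D_0+2i\,\D/\D\tau)\delta r/(D_0^2+4\gamma^2)$ and
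\begin{align}
    [F_1,F_2]=\frac{1}{D_0}\left[\av{\Sigma F_1}\av{\Sigma F_2}
    +\rho^4F_1'F_2'\av{\delta r^2}\frac{D_0^2}{D_0^2+4\gamma^2}\right].
\end{align}
The last fraction is appreciable only for $\mu^2\gg\nu^2$, where it equals $\eta$ in Eq.~(\ref{eq: w eta}). Using $G'/G=-(5+3w)/\rho$, we find
\begin{align}
    S+\sqrt{T\bar T}&=\frac{2\av{\Sigma G}\av{\Sigma\bar G}}{D_0}\left[1+(5+3\re w)^2\eta\frac{\av{\delta r^2}}{\rho^2}\right],
\\
    S-\sqrt{T\bar T}&=\frac{2\av{\Sigma G}\av{\Sigma\bar G}}{D_0}\,(3\im w)^2\eta\frac{\av{\delta r^2}}{\rho^2},
\\
    \av{\Sigma G}\av{\Sigma\bar G}&=\frac{576\cK^2}{\rho^6}\left|B+\frac{3E}{\rho^3}\right|^2
    \left\{1+2i\kappa\left[C_{-3}+(C_{-6}-C_{-3})\re w\right]\right\}.
\end{align}
Inserting these expressions, $D_0=(\mu^2+\nu^2)\rho^2(1+i\kappa C_2)$, and Eq.~(\ref{eq: complex constants}) into Eq.~(\ref{eq: grav shift}) gives Eqs.~(\ref{eq: closed form}) and~(\ref{eq: X}).

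\section{Resonant couplings at small spin}\label{sec: small spin}

We evaluate $I_{p,-q}$ at $\mu^2=2qL/9$ to leading order in $a$. The variable $z=a\cos\theta$ obeys
\begin{align}
    \left(\frac{\D z}{\D\tau}\right)^2=a^2\left[\cK-(m-a\omega)^2\right]-\left[\cK+2a\omega(m-a\omega)\right]z^2-\omega^2z^4.
\end{align}
This is an anharmonic oscillator with amplitude $a\sin\iota+\cO(a^2)$, so the $q$th harmonic of an analytic function of $z$ is $\cO(a^q)$. Its leading coefficient is obtained by taking $a\to0$ at fixed $x_0=(a\sin\iota/6)e^{-i\Upsilon\tau}$. In this limit, $r_0=3$, $\Upsilon=L$, and $\omega^2=L^2/27$. Setting $z=3ix$ and $\sigma=\sqrt{1-x^2/3}$, we obtain
\begin{align}
    \frac{\D x}{\D\tau}=-iLx\sigma,\qquad x_0=\frac{2x}{1+\sigma},\qquad
    i\vartheta=3q(1-\sigma),\qquad \Sigma\zeta^{-p}=3^{2-p}\frac{1-x}{(1+x)^{p-1}}.
\end{align}
We extract the coefficient of $x_0^q$ as a residue and use $\D x_0/x_0=\D x/(x\sigma)$. The result is
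\begin{align}
    I_{p,-q}\simeq3^{2-p}\left(\frac{a\sin\iota}{6}\right)^q[x^q]\left\{\frac{1-x}{(1+x)^{p-1}}\,\frac{e^{qF}}{\sigma}\right\},\qquad
    F=3(1-\sigma)+\ln\frac{1+\sigma}{2},
\end{align}
where $[x^q]$ denotes a Taylor coefficient. We have $F(0)=0$ and $\D F/\D(x^2/3)=1/\sigma+1/[2(1+\sigma)]$. Both $1/\sigma$ and $1/(1+\sigma)$ have positive Taylor coefficients in $x^2$, and hence so does $e^{qF}/\sigma$. The coefficient of $x^k$ in $(1-x)(1+x)^{1-p}$ has sign $(-1)^k$. Every contribution to $[x^q]$ thus has sign $(-1)^q$, and the sum cannot vanish. For $q=1$,
\begin{align}
    g_{-1}\simeq-L^2a\sin\iota\left(\frac{20}{27}B+\frac{32}{243}E\right).
\end{align}

\section{Check with the static master equations}\label{sec: static check}

At large $L$, the static master equations of Ref.~\cite{HKY} share the potential $L^2f/r^2$, where $f=1-2/r$. Consider the deformation $V=L^2(f/r^2)[1+\beta(r/3)^p]$ with small $\beta$. The barrier formula~\cite{SW} is
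\begin{align}
    \omega=\sqrt V-iNf\sqrt{-(\ln V)''/2},
\end{align}
evaluated at the maximum of $V$. At $r=3$, the second and third derivatives of $\ln(f/r^2)$ are $-2/3$ and $16/9$. The maximum therefore moves to $r=3+\beta p/2$, where $f=(1+\beta p/3)/3$ and $(\ln V)''=-(2/3)[1-\beta p(p+7)/6]$. Hence
\begin{align}
    \delta\omega=\frac{\beta\omega_R}{2}\left[1+i\frac NL\frac{p(p+3)}{6}\right],\label{eq: static shift}
\end{align}
in agreement with Eq.~(\ref{eq: Cp}) at $\rho=3$.

Equation~(\ref{eq: static shift}) is the matrix element of the deformation in the common unperturbed mode, so it applies to each entry of the potential matrix. For $\mu=E=0$, the mixing potential is proportional to $f/r^5$ and has $p=-3$. The difference of the diagonal potentials is $8f/r^3$ and has $p=-1$. The weak mixing shift is proportional to the square of the first matrix element divided by the second, and it therefore contains the factor $1+iN/(3L)$. This confirms ${\cal X}=1/3$ and the coefficient $4/81$ in Sec.~\ref{sec: comparison}. A heavy scalar induces a potential proportional to $f/r^{10}$, for which $p=-8$ and ${\cal X}=20/3$.

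\section{Regime of validity}\label{sec: validity}

The error estimates in this paper give the order of the first omitted term of a WKB expansion. We have not proved remainder bounds. The limit is taken at fixed $|a|<1$, $n$, and $m/L\neq0$, and we do not claim uniformity as $|a|\to1$ or $m/L\to0$.

The resonance analysis holds at fixed $q$. The expansion in $L/\mu^2$ of Sec.~\ref{sec: heavy} omits contributions that are nonanalytic in this parameter. These include resonances with $q\gg1$ and the dependence on the scalar boundary condition near the threshold $\mu=\re\omega$, which was studied at low $\ell$ in Ref.~\cite{Lui}.

Our results refer to the Lagrangian in Eq.~(\ref{eq: Lagrangian}). For couplings of order unity, $\epsilon|B|L^2\sim1$ corresponds to frequencies of order $\Lambda$. The frequency of a null wave is not an invariant, and the EFT expansion is controlled by contractions of $k$ with the background curvature~\cite{Chen}. Here the tidal field $R_{\mu\nu\rho\sigma}k^\mu k^\rho/\Lambda^4$ is of order $L^{-2}$. The shifts in Eq.~(\ref{eq: resummed}) are of order $1/L$ and remain small compared with the Kerr damping rate.

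\begin{thebibliography}{99}

\bibitem{LVK} A.~G.~Abac {\it et al.} (LIGO Scientific, Virgo, and KAGRA Collaborations), arXiv:2509.08099.
\bibitem{Berti} E.~Berti {\it et al.}, arXiv:2505.23895.
\bibitem{Endlich} S.~Endlich, V.~Gorbenko, J.~Huang, and L.~Senatore, JHEP {\bf 09}, 122 (2017).
\bibitem{Cardoso} V.~Cardoso, M.~Kimura, A.~Maselli, and L.~Senatore, Phys. Rev. Lett. {\bf 121}, 251105 (2018).
\bibitem{Molina} C.~Molina, P.~Pani, V.~Cardoso, and L.~Gualtieri, Phys. Rev. D {\bf 81}, 124021 (2010).
\bibitem{BS16} J.~L.~Bl\'azquez-Salcedo {\it et al.}, Phys. Rev. D {\bf 94}, 104024 (2016).
\bibitem{HKY} S.~Hirano, M.~Kimura, and M.~Yamaguchi, {\it Black Holes and Quasinormal Modes in Scalar-Tensor Effective Field Theory}, arXiv:2611.39472.
\bibitem{Chung} A.~K.-W.~Chung and N.~Yunes, Phys. Rev. D {\bf 110}, 064019 (2024).
\bibitem{BS24} J.~L.~Bl\'azquez-Salcedo, F.~S.~Khoo, B.~Kleihaus, and J.~Kunz, arXiv:2412.17073.
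\bibitem{Lui} L.~Lui and A.~K.-W.~Chung, arXiv:2610.16054.
\bibitem{GS} K.~Glampedakis and H.~O.~Silva, Phys. Rev. D {\bf 100}, 044040 (2019).
\bibitem{SG} H.~O.~Silva and K.~Glampedakis, Phys. Rev. D {\bf 101}, 044051 (2020).
\bibitem{Bryant} A.~Bryant, H.~O.~Silva, K.~Yagi, and K.~Glampedakis, Phys. Rev. D {\bf 104}, 044051 (2021), arXiv:2106.09657.
\bibitem{Rout} A.~Rout, arXiv:2610.38742.
\bibitem{CDV} P.~A.~Cano, M.~David, and G.~van der Velde, arXiv:2509.08664.
\bibitem{CD} P.~A.~Cano and M.~David, Phys. Rev. Lett. {\bf 134}, 191401 (2025).
\bibitem{Bah} I.~Bah, E.~Berti, V.~De Luca, B.~Ganchev, and D.~Pere\~niguez, arXiv:2605.03018.
\bibitem{CR} P.~A.~Cano and A.~Ruip\'erez, JHEP {\bf 05}, 189 (2019).
\bibitem{Mino} Y.~Mino, Phys. Rev. D {\bf 67}, 084027 (2003).
\bibitem{SW} B.~F.~Schutz and C.~M.~Will, Astrophys. J. Lett. {\bf 291}, L33 (1985).
\bibitem{Yang} H.~Yang {\it et al.}, Phys. Rev. D {\bf 86}, 104006 (2012), arXiv:1207.4253.
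\bibitem{Dyatlov} S.~Dyatlov, Ann. Henri Poincar\'e {\bf 13}, 1101 (2012).
\bibitem{Dolan} S.~R.~Dolan, Phys. Rev. D {\bf 82}, 104003 (2010), arXiv:1007.5097.
\bibitem{Teukolsky} S.~A.~Teukolsky, Astrophys. J. {\bf 185}, 635 (1973).
\bibitem{Isaacson} R.~A.~Isaacson, Phys. Rev. {\bf 166}, 1263 (1968).
\bibitem{WP} M.~Walker and R.~Penrose, Commun. Math. Phys. {\bf 18}, 265 (1970).
\bibitem{Nichols} D.~A.~Nichols {\it et al.}, Phys. Rev. D {\bf 86}, 104028 (2012).
\bibitem{RS} G.~Raffelt and L.~Stodolsky, Phys. Rev. D {\bf 37}, 1237 (1988).
\bibitem{Reall} H.~S.~Reall, Phys. Rev. D {\bf 103}, 084027 (2021).
\bibitem{Motohashi} H.~Motohashi, Phys. Rev. Lett. {\bf 134}, 141401 (2025).
\bibitem{Cavalcante} J.~P.~Cavalcante, M.~Richartz, and B.~Carneiro da Cunha, Phys. Rev. Lett. {\bf 133}, 261401 (2024).
\bibitem{Takahashi} T.~Takahashi, H.~Motohashi, and K.~Takahashi, arXiv:2609.34401.
\bibitem{Jenks} L.~Jenks, H.~Motohashi, K.~Takahashi, T.~Takahashi, and E.~Berti, arXiv:2609.35971.
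\bibitem{Chen} C.~Y.-R.~Chen, C.~de Rham, A.~Margalit, and A.~J.~Tolley, JHEP {\bf 03}, 025 (2022).

\end{thebibliography}

\end{document}
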